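\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\def\C{\mathbb{C}}
\def\cN{\mathcal{N}}
\def\cK{\mathcal{K}}
\def\cT{\mathcal{T}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\title{Quantum codes do not increase fidelity against strong independent isotropic errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\Phi_0$ be a state of $k$ qudits of dimension $d$, encoded in $N$ qudits by an arbitrary quantum channel. Each of the $N$ qudits suffers an independent isotropic error, which leaves it intact with probability $f$, and an arbitrary decoder then produces the state $\tilde\Phi$. Without a code, the same errors turn $\Phi_0$ into $\Psi_0$. Lacalle, Pozo-Coronado, Fonseca de Oliveira and Mart\'in-Cuevas compared these two schemes for a single error acting on the whole register. We prove that, for independent errors and every $N$, the mean fidelities satisfy $F(\Psi_0)\geq F(\tilde\Phi)$ whenever $k\geq2$, $d\geq16$ and $1/d\leq f\leq1/(k+1)$. The optimal entanglement fidelity is therefore exactly $f^k$, whereas the known extendibility bounds give approximately $f$. For $f>1/d$, only encoders that store the state unprotected attain the optimum. The limit $1/d$ is exact, and the limit $1/(k+1)$ is asymptotically exact for logical dimensions well between $d^{k-1}$ and $d^k$.
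\end{abstract}

\noindent{\it Keywords}: quantum error correcting codes, isotropic errors, independent errors, fidelity, quantum cloning, intersecting families

\section{Introduction}

Redundancy is the standard defence of a quantum computer against errors, so it is important to know when redundancy is of no use. Lacalle, Pozo-Coronado, Fonseca de Oliveira and Mart\'in-Cuevas~\cite{LPFM} studied this question for isotropic errors, those for which the law of the disturbed state depends only on its distance to the intended one. A logical state $\Phi_0$ is encoded as $\Phi$, disturbed into $\Psi$ and corrected into $\tilde\Phi$. Alternatively it is left unencoded and disturbed into $\Psi_0$. Their main result is
$$
F(\Psi_0)\geq F(\tilde\Phi)\geq F(\Psi).
$$

The first inequality says that coding does not help. It is obtained for syndrome decoding, under a condition on the density of the error, and for one error that strikes the whole register at once. The last restriction is the essential one, because codes are designed for errors that strike different parts of the register independently. The authors of~\cite{LPFM}, who had analyzed the variance of the $5$-qubit code under independent errors in~\cite{LPFM2}, propose the study of fidelity in that setting.

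In this article the register consists of $N$ blocks of dimension $d$, and each block suffers its own isotropic error. The case $N=1$ is the model of~\cite{LPFM}, and $d=2$ gives qubit independent errors. A \emph{code} of logical dimension $K$ is any pair of quantum channels, an encoder $\cE$ from $\C^K$ to the register and a decoder $\cD$ back to $\C^K$. Both are free of errors, and $\tilde\Phi$ denotes the output of $\cD$. A general code may favour some inputs, so we average the squared fidelity $F^2$ over a uniformly distributed $\Phi_0$. Then~\cite{HHH}
\begin{equation}\label{For:Average}
F^2=\frac{KF_e+1}{K+1},
\end{equation}
where the entanglement fidelity $F_e$ is the probability that a maximally entangled state of the logical system and a reference is recovered.

Let $f$ be the entanglement fidelity of the error on one block. If $K=d^k$, the unencoded state occupies $k$ blocks and has $F_e=f^k$. We shall prove that, for $k\geq2$, $d\geq16$, every $N$ and every code,
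\begin{equation}\label{For:Result}
\frac1d\leq f\leq\frac1{k+1}\quad\Longrightarrow\quad F_e\leq f^k,\quad\text{that is,}\quad F(\Psi_0)\geq F(\tilde\Phi).
\end{equation}
We also determine the optimal encoders and examine both ends of the interval. Some restriction on $f$ is unavoidable, since codes do correct weak independent errors.

Several lines of work bound the fidelity of arbitrary codes. Numerical optimization~\cite{RW} and semidefinite programs~\cite{LM} treat one length $N$ at a time. Strong converses~\cite{Ko} give exponential decay at a fixed positive rate, but they do not determine the optimum for fixed $K$. Bounds valid for all $N$ follow from extendibility~\cite{KDWW} and from its fractional version, due to Ahmed and Smith~\cite{AS}. The closest results are those of Gamal et al.~\cite{Ga} for amplitude damping and of Castro-Landolt, Ahmed and Smith~\cite{CAS}. The latter prove that $F_e\leq t_0+(1-t_0)/K$ for a channel that is fractionally extendible with ratio $t_0\leq1/2$, and that erasure channels attain this value asymptotically. For our errors the best possible ratio is $t_0=(df-1)/(d-1)$, as one sees by twirling their optimal codes (see also~\cite[Section S10]{DBH}). This settles the case $k=1$, for which we claim no novelty. For $k\geq2$ it gives a bound close to $f$ when $d$ is large, and Formula~(\ref{For:Result}) replaces it by the exact value $f^k$.

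The form of the result comes from extremal set theory. Friedgut~\cite{Fr}, adapting Wilson's spectral proof of the Erd\H os--Ko--Rado theorem~\cite{Wi}, showed that a family of sets in which any two members share $k$ elements has $p$-biased measure at most $p^k$ when $p\leq1/(k+1)$. We borrow his strategy of bounding the eigenvalues of a tensor power. From~\cite{AS,Ga,CAS} we take the idea of comparing two copies of the decoder. The new ingredient is a whole circle of cloning channels, each of which reproduces the error on both of its outputs, together with a contour integral that combines the resulting inequalities.

The article is organized as follows. Section 2 expresses the fidelities in a form suitable for comparison. Section 3 proves Formula~(\ref{For:Result}) and its complements. Section 4 contains the conclusions, and the Appendix collects some algebraic identities.

\section{Analysis of fidelity}

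\subsection{Fidelity of $\Psi$ and $\Psi_0$}

As in~\cite{LPFM}, states of dimension $d$ are points of the real sphere $S^{2d-1}$, and $\theta_0$ is the angle between $\Psi$ and $\Phi$.

\begin{lem}\label{Lem:Mean}
If $\Psi$ is isotropic with center $\Phi$, then
$$
E\big[|\Psi\rangle\langle\Psi|\big]=\lambda|\Phi\rangle\langle\Phi|+(1-\lambda)\frac Id,\qquad \lambda=1-\frac{2d}{2d-1}E[\sin^2\theta_0].
$$
\end{lem}
\begin{proof}
The mean commutes with every unitary that fixes $\Phi$, so it has this form for some $\lambda$. The $2d-1$ real directions orthogonal to $\Phi$ are equivalent, and one of them is $i\Phi$. Hence $E[|\langle\Phi|\Psi\rangle|^2]=E[\cos^2\theta_0]+E[\sin^2\theta_0]/(2d-1)$, which determines $\lambda$.
\end{proof}

For the normal distribution of~\cite{LPFM} one has $\lambda=\sigma^2$. The lemma already settles the case of one block, for all codes and all densities.

\begin{thm}\label{Thm:OneBlock}
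Suppose that a register of dimension $d\geq K$ suffers a single isotropic error with parameter $\lambda_c$, and that the unencoded state suffers one with parameter $\lambda_u$. If $F_0$ is the fidelity of the code in the absence of errors, then
$$
F^2(\Psi_0)=\lambda_u+\frac{1-\lambda_u}K,\qquad F^2(\tilde\Phi)=\lambda_cF_0^2+\frac{1-\lambda_c}K .
$$
In particular, for $\lambda_c\geq0$, the inequality $F(\Psi_0)\geq F(\tilde\Phi)$ holds for every code if and only if $\lambda_u\geq\lambda_c$.
\end{thm}
\begin{proof}
The first formula is Lemma~\ref{Lem:Mean} in dimension $K$. By linearity, the mean decoded state is $\lambda_c\cD\cE(|\Phi_0\rangle\langle\Phi_0|)+(1-\lambda_c)\cD(I/d)$. The state $\cD(I/d)$ does not depend on $\Phi_0$, so its mean squared fidelity is $1/K$. Finally $F_0\leq1$, and equality is attainable.
\end{proof}

This criterion cannot be replaced in full generality by the relation between variances used in~\cite[Theorem 6]{LPFM}. If both angles concentrate just below $\pi/2$ and $d>K$, the hypotheses of that theorem can be met, but $\lambda_u\approx-1/(2K-1)$ is smaller than $\lambda_c\approx-1/(2d-1)$. (The proof of Theorem 4 there yields the denominator $2d-1$, and not the stated $2d'-1$.)

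We turn to several blocks. A block may be entangled with the others, so its error must be described by a channel. We call the channel isotropic if it acts on each pure state of the block as the mean of an isotropic variable, with a fixed law of $\theta_0$. By Lemma~\ref{Lem:Mean} and linearity, it is the depolarizing channel
$$
\cN(X)=\lambda X+(1-\lambda)\tr(X)\,I/d .
$$
From now on $0\leq\lambda<1$, the register undergoes $\cN^{\otimes N}$, and we write
$$
\delta=\frac1d,\qquad \kappa=1-\delta^2,\qquad f=\kappa\lambda+\delta^2,\qquad q=1-f=\kappa(1-\lambda).
$$
Equivalently, $\cN$ applies the identity with probability $f$, and otherwise a uniformly chosen nontrivial generalized Pauli operator. Entanglement fidelity is multiplicative, so $k$ unencoded blocks have $F_e=f^k$.

\subsection{Fidelity of $\tilde\Phi$}

We call a complex number $z$ \emph{admissible} if $|z|=\delta$ and $2f(1-\re z)\leq\kappa$. The whole circle $|z|=\delta$ is admissible when $f\leq(1-\delta)/2$, and the point $z=\delta$ is admissible when $f\leq(1+\delta)/2$. For admissible $z$ put
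$$
x=\frac{\sqrt{f\delta}}\kappa(1-z),\qquad y=\frac{\sqrt{f\delta}}\kappa(dz-\delta),\qquad t=\frac{\delta^2}{\kappa^2}\big(\kappa-2f(1-\re z)\big)\geq0 .
$$
Let $s$ be the swap of $\C^d\otimes\C^d$, let $\Pi=(I+s)/2$ and $M=xI+ys$, and define
$$
\Lambda_z(\rho)=M(\rho\otimes I)M^\dagger+\frac{2t}{d+2}\,\Pi\big((d+1)\tr(\rho)I-2\rho\otimes I\big)\Pi .
$$
The first term is a universal cloner of the type studied by Werner~\cite{We} and Cerf~\cite{Ce}, with a relative phase between its two branches. A star will denote the adjoint of a map.

\begin{lem}\label{Lem:Cloner}
The map $\Lambda_z$ is a channel, and both of its marginals equal $\cN$. For traceless $X$ and $Y$,
$$
\Lambda_z^*(X\otimes Y)=\alpha XY+\bar\alpha YX+\beta\tr(XY)I,\qquad \alpha=\bar xy-\frac t{d+2},\quad\beta=\frac{(d+1)t}{d+2}.
$$
\end{lem}
\begin{proof}
The first term of $\Lambda_z$ is completely positive. The Choi matrix of the second is a nonnegative multiple of $\Pi\big((d+1)I-2d\,\Omega\big)\Pi$, where $\Omega$ projects onto the maximally entangled state of the reference and the first output. It is positive semidefinite because $\Omega\Pi\Omega=\frac{1+\delta}2\Omega$.

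The partial traces over the second factor of $(X\otimes Y)s$ and $s(X\otimes Y)$ are $XY$ and $YX$. Since $|x|=|y|$, for arbitrary $X$ and $Y$ we get
\begin{align*}
\Lambda_z^*(X\otimes Y)={}&\alpha XY+\bar\alpha YX+\beta\big(\tr(XY)+\tr X\tr Y\big)I\\
&+\Big(|x|^2-\frac t{d+2}\Big)(X\tr Y+Y\tr X).
\end{align*}
In particular,
$$
\Lambda_z^*(X\otimes I)=\Lambda_z^*(I\otimes X)=\big(2\re(\bar xy)+d|x|^2-t\big)X+\big(dt+|x|^2\big)\tr(X)I .
$$
This equals $\cN^*(X)$ by Formula~(\ref{For:Marginals}) of the Appendix.
\end{proof}

Let $M_d$ be the space of $d\times d$ matrices. On $\cK=M_d\otimes\C^d$ we define two sesquilinear forms:
\begin{align*}
\langle Y\otimes\xi,Y'\otimes\xi'\rangle&=\langle\xi|\cN^*(Y^\dagger Y')|\xi'\rangle,\\
[Y\otimes\xi,Y'\otimes\xi']_z&=\langle\xi|\Lambda_z^*(Y^\dagger\otimes Y')|\xi'\rangle .
\end{align*}
The first is an inner product because $0\leq\lambda<1$. We also introduce three Laurent polynomials in $z$:
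\begin{equation}\label{For:Eigenvalues}
u=\frac{z-f}q,\qquad \mu_+=\frac1{q(d+2)}\left(1-\frac fz+\frac{2df}{d-1}\,\frac{(1-z)^2}z\right),\qquad \mu_-=\frac{\delta u}z .
\end{equation}

\begin{lem}\label{Lem:Diagonal}
There is a decomposition $\cK=\cK_0\oplus\cK_1\oplus\cK_+\oplus\cK_-$, independent of $z$ and orthogonal for both forms, with $\cK_0=I\otimes\C^d$. On the four summands $[\cdot,\cdot]_z$ equals $\langle\cdot,\cdot\rangle$ multiplied by $1$, $u$, $\mu_+$ and $\mu_-$ respectively. If $d=2$, then $\cK_-=0$.
\end{lem}
\begin{proof}
Regard $Y\otimes\xi$ as the tensor with entries $T_{ijl}=Y_{ij}\xi_l$, and let $(\cdot,\cdot)$ be the Euclidean product. Let $\tau(Y\otimes\xi)=Y\xi$, and let $\pi$ exchange the indices $i$ and $l$. Let $\cT$ be the span of the tensors $Y\otimes\xi$ with $\tr Y=0$, and for $T\in\cT$ put $\hat T=T-\lambda I\otimes\tau T$.

Both marginals of $\Lambda_z$ are $\cN$, so the two forms agree when either argument lies in $\cK_0$. The vectors $\hat T$ form the orthogonal complement of $\cK_0$, and Lemma~\ref{Lem:Cloner} gives
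\begin{align*}
\langle\hat T,\hat T'\rangle&=(1-\lambda)\big(\lambda(\tau T,\tau T')+\delta(T,T')\big),\\
[\hat T,\hat T']_z&=(\alpha-\lambda^2)(\tau T,\tau T')+\bar\alpha(\pi T,T')+\beta(T,T').
\end{align*}

The kernel of $\tau$ in $\cT$ is invariant under $\pi$. It splits into eigenspaces $\cT_\pm$ with eigenvalues $\pm1$, and $\cT_-=0$ if $d=2$. Its Euclidean complement $\cT_1$ in $\cT$ consists of the tensors
\begin{equation}\label{For:T1}
T_\xi=\sum_\ell Y_\ell\otimes Y_\ell^\dagger\xi,\qquad (T_\xi)_{ijl}=\xi_iI_{jl}-\delta\,\xi_lI_{ij},
\end{equation}
where $(Y_\ell)$ is a Hilbert--Schmidt orthonormal basis of the traceless matrices. Indeed, for $T'\in\cT$,
$$
(T_\xi,T')=(\xi,\tau T'),\qquad \tau T_\xi=d\kappa\,\xi,\qquad(\pi T_\xi,T')=-\delta\,(T_\xi,T').
$$
Thus both forms are diagonal on $\cT_1\oplus\cT_+\oplus\cT_-$. Since $\lambda d\kappa+\delta=df$, their ratios are
\begin{equation}\label{For:Ratios}
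\frac{d\kappa(\alpha-\lambda^2)-\delta\bar\alpha+\beta}{(1-\lambda)df}\ \text{ on }\cT_1,\qquad \frac{\beta\pm\bar\alpha}{(1-\lambda)\delta}\ \text{ on }\cT_\pm .
\end{equation}
The Appendix shows that these are $u$ and $\mu_\pm$. We take for $\cK_1$ and $\cK_\pm$ the images of $\cT_1$ and $\cT_\pm$ under $T\mapsto\hat T$.
\end{proof}

The next theorem contains everything that we need to know about a code. Its constraints do not involve $N$.

\begin{thm}\label{Thm:Weights}
For every code of logical dimension $K$ there are numbers $w_{abc}\geq0$, indexed by integers $a,b,c\geq0$ and almost all zero, such that
$$
\sum w_{abc}\leq F_e,\qquad w_{000}\geq F_e^2,
$$
and the Laurent polynomial $G=\sum w_{abc}\,u^a\mu_+^b\mu_-^c$ satisfies $|G(z)|\leq F_e/K$ for every admissible $z$.
\end{thm}
\begin{proof}
Let $A$ be the register, $R=\C^K$ a reference, and $\Omega$ the projector onto the maximally entangled state of $R$ and the logical system. Encode this state and purify the result to a unit vector $\psi\in R\otimes A\otimes H$. Put
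$$
P=(\mathrm{id}\otimes\cD^*)(\Omega)=\sum_\ell P_\ell\otimes Y_\ell ,
$$
where $P_\ell$ acts on $R$, and $Y_\ell$ now runs over the tensor products of identities and traceless basis matrices. Then $0\leq P\leq I$, and $F_e$ is the expectation of $P$ after the error. Consider
$$
v=\sum_\ell Y_\ell\otimes P_\ell\psi\ \in\ \cK^{\otimes N}\otimes R\otimes H,
$$
and extend both forms to this space as tensor products, using the ordinary inner product on $R\otimes H$. Let $w_{abc}$ be the squared norm of the component of $v$ with $a$ factors in $\cK_1$, $b$ in $\cK_+$, $c$ in $\cK_-$ and the rest in $\cK_0$.

The number $\sum w_{abc}=\langle v,v\rangle$ is the expectation of $P^2$ after the error, so it is at most $F_e$. The unit vector $I\otimes\psi$ lies in $\cK_0^{\otimes N}\otimes R\otimes H$ and $\langle I\otimes\psi,v\rangle=F_e$. Hence $w_{000}\geq F_e^2$.

By Lemma~\ref{Lem:Diagonal}, $G(z)=[v,v]_z$. Apply $\Lambda_z^{\otimes N}$ to $\psi$ and decode each of the two output registers with $\cD$. Let $\sigma$ be the resulting state of $R$ and two logical systems, and let $\Omega_1,\Omega_2$ be the corresponding copies of $\Omega$. By the definition of the form, $[v,v]_z=\tr(\sigma\Omega_1\Omega_2)$, and by Lemma~\ref{Lem:Cloner}, $\tr(\sigma\Omega_1)=\tr(\sigma\Omega_2)=F_e$. The standard identity $\Omega_1\Omega_2\Omega_1=K^{-2}\Omega_1$ gives $\|\Omega_1\Omega_2\|=1/K$. As in~\cite{CAS}, the Cauchy--Schwarz inequality now yields
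$$
|\tr(\sigma\Omega_1\Omega_2)|\leq\|\Omega_1\Omega_2\|\sqrt{\tr(\sigma\Omega_1)\tr(\sigma\Omega_2)}=F_e/K. \qedhere
$$
\end{proof}

\section{Relationship between the fidelities of $\Psi_0$ and $\tilde\Phi$}

For $k$ unencoded blocks, $G(z)=f^kz^k$ and the bound of Theorem~\ref{Thm:Weights} is attained at every admissible point. We look for an average of these bounds that proves the optimality of this choice. Two previous results are needed.

For $n\geq-1$, expand $u^n$ in powers of $z$ in the region $|z|>f$, and let $S_j(n)$ be the sum of the coefficients of degree at most $j$.

\begin{lem}\label{Lem:Sums}
Let $k\geq2$ and $0<f\leq1/(k+1)$.
\begin{enumerate}
\item[(a)] $S_j(n)=1$ if $0\leq n\leq j$, and $S_j(n)$ has the sign of $(-1)^{n-j}$ if $n>j\geq0$.
\item[(b)] $|S_j(n)|\leq e$ if $j\leq k-1$, and $|S_{k-1+l}(n)|\leq\frac98\,3^l$ if $l\geq1$.
\item[(c)] $S_{k-1}(k+1)\leq1$, and $S_{k-1}(n)\leq5e/24$ if $n\geq k+2$.
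\end{enumerate}
\end{lem}
\begin{proof}
The coefficients of $u^{-1}=q\sum_{i\geq0}f^iz^{-i-1}$ are positive and add up to $1$, so $0\leq S_j(-1)\leq1$. For $n\geq0$ we have $S_j(n)=0$ if $j<0$, and $S_j(n)=u(1)^n=1$ if $j\geq n$. In the remaining case $n=j+m$ with $m\geq1$ and $j\geq0$. Write $u=(1+\eta)z-\eta$ with $\eta=f/q\leq1/k$. The incomplete beta formula for partial binomial sums is a polynomial identity, and it gives
$$
S_j(j+m)=(-1)^m\,m\binom{j+m}m\int_0^\eta\zeta^{m-1}(1+\zeta)^j\,d\zeta .
$$
This proves (a), and also
\begin{equation}\label{For:SumBound}
|S_j(j+m)|\leq\Big(1+\frac1k\Big)^j\prod_{i=1}^m\frac{j+i}{ik}.
\end{equation}

If $j\leq k-1$, each factor of the product is at most $1$, so the bound is below $e$. If $j=k-1+l$ with $l\geq1$, the bound equals
$$
\Big(1+\frac1k\Big)^{k+1}\,\frac{k+l}{k+1}\,\Big(1+\frac1k\Big)^{l-1}\prod_{i=2}^m\frac{k-1+l+i}{ik},
$$
and each displayed factor is nonincreasing in $k$. Its value at $k=2$ is $(3/2)^{l+1}2^{-m}\binom{l+1+m}m$. This is at most $\frac98\,3^l$, because $\binom nm\leq\frac38\,2^n$ for $n\geq3$. This proves (b).

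Subtracting the two leading coefficients of $u^{k+1}$ gives
$$
S_{k-1}(k+1)=1-q^{-k-1}\big(1-(k+1)f\big)\leq1 .
$$
For $j=k-1$ and $m\geq3$, the sum is negative when $m$ is odd. When $m\geq4$, the first four factors of the product in Formula~(\ref{For:SumBound}) bound it by $(1+\frac1k)^k(1+\frac2k)(1+\frac3k)/24\leq5e/24$.
\end{proof}

Suppose now that $f>\delta$, and put $r=\delta/f<1$. Define
$$
\phi(\zeta)=\frac{(1+\delta\zeta)^2}{(1-\delta r\zeta)(1-\delta^2\zeta)}=\sum_{l\geq0}\phi_l\,\zeta^l,\qquad B(z)=\frac{\phi(1/z)}{\phi(1)}=\sum_{l\geq0}B_l\,z^{-l}.
$$
The $B_l$ are positive, add up to $1$ and satisfy $B_l\leq\phi_l$. The poles of $B$ lie inside the circle $|z|=\delta$. We also put
\begin{equation}\label{For:Gamma}
\gamma=\frac{f^k}{B(f)}=f^k\,\frac{(df-1)(d+1)}{(df+1)(d-1)},
\end{equation}
and, for a Laurent polynomial $h$ with real coefficients, we define the real number
$$
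L(h)=\frac1{2\pi i}\oint_{|z|=\delta}\frac{h(z)B(z)}{u(z)(1-z)}\,\frac{dz}{z^k}.
$$

\begin{lem}\label{Lem:Functional}
Let $k\geq2$, $d\geq16$ and $\delta<f\leq1/(k+1)$.
\begin{enumerate}
\item[(a)] $L(1)=1-1/\gamma$, and $L(u^a)=1$ for $1\leq a\leq k$.
\item[(b)] $-L(h)\leq d^k(f^k/\gamma-1)\max_{|z|=\delta}|h(z)|$, with equality only if $h$ is a multiple of $z^k$.
\item[(c)] $L(u^a\mu_+^b\mu_-^c)<1$ if $a>k$ or $b+c\geq1$.
\end{enumerate}
\end{lem}
\begin{proof}
If $h$ is a polynomial of degree at most $k$, the integrand is $O(|z|^{-2})$ at infinity. Its poles outside the circle are $f$ and $1$, and their residues give
\begin{equation}\label{For:Residues}
L(h)=h(1)-h(f)/\gamma .
\end{equation}
This proves (a).

On the circle we have $(z+\delta)^2=dz\,|z+\delta|^2$, $z-\delta r=z(f-\bar z)/f$ and $z-\delta^2=z(1-\bar z)$. Therefore $-L(h)$ is the uniform average of $z^{-k}h(z)\nu(z)$, where
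$$
\nu(z)=-\frac{zB(z)}{u(z)(1-z)}=\frac{q\,d\,f}{\phi(1)}\,\frac{|z+\delta|^2}{|f-z|^2\,|1-z|^2}.
$$
This function is positive except at $z=-\delta$. By Formula~(\ref{For:Residues}) its average is $-L(z^k)=f^k/\gamma-1$. This proves (b).

For (c), let $h=u^a\mu_+^b\mu_-^c$ and $n=a+c-1$. Then $hB/u=u^ng$, where
$$
g=(\delta/z)^c\,\mu_+^b\,B=\sum_{l\in\mathbb Z}g_l\,z^{-l}.
$$
Move the contour to a circle with radius between $f$ and $1$, and expand $1/(1-z)$ as a geometric series. This gives
$$
L(h)=\sum_lg_l\,S_{k-1+l}(n)-\frac{h(f)}\gamma .
$$
Since $u(f)=\mu_-(f)=0$ and $\mu_+(f)>0$, the last term can be dropped from an upper bound. Each $\phi_l$ is a polynomial in $\delta$ and $r$ with nonnegative coefficients. Evaluating at $\delta=1/16$ and $r=1$, we obtain
\begin{equation}\label{For:PhiBounds}
\phi_1\leq\frac{49}{256},\qquad\phi(3)\leq\frac{5776}{3289}<1.76,\qquad\sum_{l\geq2}\phi_l3^l\leq\frac{5776}{3289}-1-\frac{147}{256}<0.182 .
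\end{equation}

\emph{Case $b+c\geq1$.} The norm $\|g\|=\sum_l|g_l|\,3^{\max(l,0)}$ is submultiplicative, and Lemma~\ref{Lem:Sums}(b) gives $L(h)\leq e\|g\|$. We have $\|B\|\leq\phi(3)$ and $\|\delta/z\|\leq3/16<0.19$. Since $f\leq1/3$, we also have $|d-1-4df|+2df\leq d+1$ and $q\geq2/3$. Hence
$$
\|\mu_+\|=\frac{|d-1-4df|+2df+3(d+1)f}{q(d+2)(d-1)}\leq\frac{3(d+1)}{(d+2)(d-1)}\leq\frac{51}{270}<0.19 .
$$
It follows that $L(h)\leq e\cdot0.19\cdot1.76<1$.

\emph{Case $b=c=0$ and $a>k$.} Here $n\geq k$ and $L(h)=\sum_{l\geq0}B_lS_{k-1+l}(n)$. If $n$ is $k$ or $k+1$, Lemma~\ref{Lem:Sums}(a),(c) shows that all the sums are at most $1$ and that $S_{n-1}(n)<0$. Hence $L(h)<1$. If $n\geq k+2$, one of $S_{k-1}(n)$ and $S_k(n)$ is negative. Lemma~\ref{Lem:Sums}(b),(c) and Formula~(\ref{For:PhiBounds}) then give
$$
L(h)\leq\max\Big(\frac{5e}{24},\ \frac{27}8\cdot\frac{49}{256}\Big)+\frac98\cdot0.182<0.86 . \qedhere
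$$
\end{proof}

We can now prove the main result.

\begin{thm}\label{Thm:Main}
Let $k\geq2$, $d\geq16$ and $1/d\leq f\leq1/(k+1)$. Every code of logical dimension $K$, on any number of blocks, satisfies
\begin{equation}\label{For:Main}
F_e\leq f^k\left(1+\frac{2d(1-f)}{(df+1)(d-1)}\Big(\frac{d^k}K-1\Big)\right).
\end{equation}
In particular, if $K=d^k$, then $F_e\leq f^k$ and $F(\Psi_0)\geq F(\tilde\Phi)$.
\end{thm}
\begin{proof}
The whole circle is admissible because $f\leq1/3$, and we may assume $F_e>0$. If $f=\delta$, then at $z=\delta$ we have $u=\mu_-=0$ and $\mu_+>0$. Theorem~\ref{Thm:Weights} gives $F_e^2\leq G(\delta)\leq F_e/K$, which is the claim in this case.

If $f>\delta$, Theorem~\ref{Thm:Weights} and Lemma~\ref{Lem:Functional} give
\begin{equation}\label{For:Chain}
\frac{F_e^2}\gamma-F_e\ \leq\ \frac{w_{000}}\gamma-\sum w_{abc}\ \leq\ -L(G)\ \leq\ d^k\Big(\frac{f^k}\gamma-1\Big)\frac{F_e}K .
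\end{equation}
Therefore $F_e\leq\gamma+(f^k-\gamma)d^k/K$, and substituting Formula~(\ref{For:Gamma}) yields Formula~(\ref{For:Main}). The last assertion follows from Formula~(\ref{For:Average}).
\end{proof}

The bound remains valid in two more general situations. First, the blocks of the coded register may have smaller parameters $\lambda_j\in[0,\lambda]$, as happens when encoding lengthens the computation in the way assumed in~\cite{LPFM}. The additional noise is a depolarizing channel that can be absorbed into $\cD$. Second, the encoder may send a noiseless classical message to the decoder. The proof of Theorem~\ref{Thm:Weights} works for any unit vector $\psi$, so the bound holds for each message separately.

For codes without such a message, the case of equality is rigid.

\begin{thm}\label{Thm:Equality}
In Theorem~\ref{Thm:Main}, let $f>1/d$ and $K=d^k$. If $F_e=f^k$, then there are a set $J$ of $k$ blocks, a unitary $U$ and a fixed state $\sigma$ of the other blocks such that $\cE(\rho)=(U\rho U^\dagger)_J\otimes\sigma$. Consequently, every code that detects all errors on a single block satisfies $F(\Psi_0)>F(\tilde\Phi)$.
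\end{thm}
\begin{proof}
All the inequalities in Formula~(\ref{For:Chain}) are equalities. By Lemma~\ref{Lem:Functional}(c), $w_{abc}=0$ unless $b=c=0$ and $a\leq k$. By Lemma~\ref{Lem:Functional}(b), $G$ is a nonzero multiple of $z^k$, so $w_{k00}>0$. Choose a set $J$ of $k$ blocks for which $v$ has a nonzero component with factors $\cK_1$ on $J$ and $\cK_0$ elsewhere.

On each block of $J$, apply to $v$ the map $Y\otimes\xi\mapsto(Y-\delta\tr(Y)I)\otimes\xi$. This map annihilates $\cK_0$ and sends $\hat T$ to $T$, so only the chosen component survives. By Formula~(\ref{For:T1}), there is a vector $\chi\neq0$ in $R\otimes A\otimes H$ such that
$$
P_\ell\psi=Y_\ell^\dagger\chi
$$
for every basis product $Y_\ell$ that is traceless on each block of $J$ and the identity elsewhere. Let $\mathcal C\subset A\otimes H$ be the range of the isometry that dilates $\cE$. It has dimension $d^k$, and $P_\ell\psi\in R\otimes\mathcal C$. Taking a nonzero coordinate of $\chi$ along $R$, we obtain a vector $\chi'\neq0$ in $A\otimes H$ with $Y\chi'\in\mathcal C$ for every product $Y$ of traceless matrices on $J$.

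For a product vector $x=\bigotimes_{j\in J}x_j$, let $\xi(x)=(\langle x|\otimes I)\chi'$. If $y$ is a product vector with $y_j\perp x_j$ for all $j$, the choice $Y=|y\rangle\langle x|$ gives $y\otimes\xi(x)\in\mathcal C$.

Suppose that $\xi(x)$ and $\xi(x')$ are linearly independent. Since $d\geq3$, there is a nonzero $y$ that is orthogonal to both $x$ and $x'$ in every factor. For each product vector $y'$ near $y$, a small perturbation of $x$ and $x'$ gives two independent vectors $\xi$ with $y'\otimes\xi\in\mathcal C$. Every neighbourhood of $y$ contains a product basis, not necessarily orthogonal, so $\dim\mathcal C\geq2d^k$. This is a contradiction.

Hence all the $\xi(x)$ are multiples of one unit vector $\xi$, and some of them are nonzero. The same perturbation argument gives $\mathcal C=(\C^d)^{\otimes J}\otimes\xi$, which is the stated form of $\cE$. Such a code cannot detect a Pauli error on a block of $J$.
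\end{proof}

The method also applies to qubit independent errors. Part (a) of the next theorem is the known case discussed in the introduction, which now needs only one point of the circle.

\begin{thm}\label{Thm:Small}
Let $K=d^k$. Every code, on any number of blocks, satisfies $F(\Psi_0)\geq F(\tilde\Phi)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $k=1$, $d\geq2$ and $1/d\leq f\leq(d+1)/(2d)$;
\item[(b)] $k=2$, $d=2$ and $1/2<f<1/2+\varepsilon_0$, for an absolute constant $\varepsilon_0>0$.
\end{enumerate}
\end{thm}
\begin{proof}
(a) At the admissible point $z=\delta$ we have $u=\mu_-\in[-1,0]$ and
$$
\mu_+=\frac{1+(d-2)f}{q(d+2)}\in[0,1].
$$
Every monomial is therefore at least $u$, and $\delta F_e\geq G(\delta)\geq(1-u)F_e^2+uF_e$. Since $\delta=(1-u)f+u$, we conclude that $F_e\leq f$.

(b) For small $\varphi>0$ put $z=e^{i\varphi}/2$, $\varepsilon=1-\cos\varphi$ and
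$$
f=\frac{1-2\varepsilon}{2-14\varepsilon+8\varepsilon^2},\qquad\gamma'=\frac{\varepsilon(2-\varepsilon)}{1-12\varepsilon+8\varepsilon^2}.
$$
The values of $f$ fill an interval to the right of $1/2$, and $z$ is admissible. Let $L'(h)=\re\big(e^{-2i\varphi}h(z)\big)$. Substitution gives $L'(u)=L'(u^2)=-\gamma'$. As $\varphi\to0$,
$$
\gamma'\sim\varphi^2,\qquad u=i\varphi+O(\varphi^2),\qquad\mu_+=\tfrac12-i\varphi+O(\varphi^2).
$$
So, for $\varphi$ small enough, $|u|$ and $|\mu_+|$ are at most $0.6$ and $|u|^2\leq1.5\gamma'$. Moreover $\arg\mu_+=-\vartheta$ with $0<\vartheta\leq3\varphi$, and $e^{-2i\varphi}u=-\gamma'+i\gamma''$ with $\gamma''>0$.

We claim that $L'(u^a\mu_+^b)\geq-\gamma'$ for all $a$ and $b$. If $a\geq2$ and $(a,b)\neq(2,0)$, the modulus of the monomial is at most $0.9\gamma'$. If $(2+3b)\varphi>\pi/2$, it is at most $0.6^b$, which is less than $\gamma'$ for small $\varphi$. In the remaining cases $2\varphi+b\vartheta\leq\pi/2$, so $L'(\mu_+^b)\geq0$ and
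$$
L'(u\mu_+^b)=|\mu_+|^b\big(-\gamma'\cos b\vartheta+\gamma''\sin b\vartheta\big)\geq-\gamma' .
$$
Theorem~\ref{Thm:Weights} now gives $F_e/4\geq(\cos2\varphi+\gamma')F_e^2-\gamma'F_e$. On the other hand, $1/4=L'\big((f+qu)^2\big)=(\cos2\varphi+\gamma')f^2-\gamma'$. Hence $F_e\leq f^2$.
\end{proof}

Finally we examine the two ends of the interval in Theorem~\ref{Thm:Main}. Let $F_e^*$ be the supremum of $F_e$ over all $N$ and all codes of logical dimension $K$.

\begin{thm}\label{Thm:Sharp}
Let $k\geq2$.
\begin{enumerate}
\item[(a)] If $K=d^k$ and $1/d^2<f<1/d$, then $F_e^*\geq d^{-k}>f^k$.
\item[(b)] Fix $f\in(0,1)$, and let $d$ and $K$ be powers of two with $K/d^{k-1}\to\infty$ and $K/d^k\to0$. The entanglement fidelity of the unencoded state tends to $f^k$. Moreover, $F_e^*\to f^k$ if and only if $f\leq1/(k+1)$.
\end{enumerate}
\end{thm}
\begin{proof}
(a) Measure the logical state in the computational basis, and repeat each digit of the outcome on many blocks. Since $\lambda>0$, a plurality vote recovers the outcome with probability tending to $1$. Thus $F_e\to1/K$.

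(b) The unencoded state occupies $k-1$ blocks and a subspace of dimension $K_0=K/d^{k-1}$ of another block. Its entanglement fidelity is $f^{k-1}\big(\lambda+(1-\lambda)/K_0^2\big)$, which tends to $f^k$. If $f\leq1/(k+1)$, Formula~(\ref{For:Main}) gives $F_e^*\leq f^k+O(d^{k-1}/K)$.

For the converse we use the hashing argument of~\cite{BDSW}, with a uniformly random stabilizer code of dimension $K$ on $k+2$ blocks. Two distinct Pauli errors have the same syndrome with probability at most $K/d^{k+2}$. There are fewer than $(k+2)d^2$ errors that affect at most one block. Each of them therefore shares its syndrome with another one with probability at most $(k+2)K/d^k$, which tends to $0$. Hence
$$
\liminf F_e^*\geq f^{k+2}+(k+2)f^{k+1}q=f^k\big(1+q((k+1)f-1)\big),
$$
and this exceeds $f^k$ when $f>1/(k+1)$.
\end{proof}

\section{Conclusions}

The conclusion of~\cite{LPFM} does not depend on the error striking the whole register at once. It holds for independent isotropic errors on any number of blocks, with arbitrary encoders and decoders, throughout the interval $1/d\leq f\leq1/(k+1)$ when $d\geq16$. For $f>1/d$ in this interval, every code that detects single-block errors makes the fidelity strictly worse.

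The result also separates isotropic errors from erasures. For erasures with transmission probability at most $1/2$, the optimal fidelity stays above that probability however large the logical system is~\cite{CAS}. For isotropic errors in our interval it is multiplicative in the number of logical blocks.

Three questions remain open. The first is to remove the condition $d\geq16$, which enters only through the estimates in Lemma~\ref{Lem:Functional}(c). The second is to find the exact upper end of the interval when $K=d^k$, since Theorem~\ref{Thm:Sharp}(b) concerns smaller values of $K$. The third is to extend Theorem~\ref{Thm:Small}(b) to three or more logical qubits, where only an arc of the circle is admissible.

\section{Appendix}

We verify the identities used in Lemmas~\ref{Lem:Cloner} and~\ref{Lem:Diagonal}. Put $\omega=\bar xy$. From $z\bar z=\delta^2$ we obtain
$$
\omega=\frac f{\kappa^2}\,(z-2\delta^2+\delta^2\bar z),\qquad |x|^2=|y|^2=\frac{f\delta}{\kappa^2}\,(1+\delta^2-z-\bar z).
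$$
Together with the definition of $t$, these give
\begin{equation}\label{For:Marginals}
2\re\omega+d|x|^2-t=\frac{f-\delta^2}\kappa=\lambda,\qquad dt+|x|^2=\frac{q\delta}\kappa=(1-\lambda)\delta ,
\end{equation}
and also $t-\bar\omega=(\delta^2-f\bar z)/\kappa$. The three numerators in Formula~(\ref{For:Ratios}) are
\begin{align*}
d\kappa(\alpha-\lambda^2)-\delta\bar\alpha+\beta&=d\kappa\,\omega+\delta(t-\bar\omega)-d\kappa\lambda^2=\frac{df\,(z-f)}\kappa,\\
\beta+\bar\alpha&=\frac{d(t-\bar\omega)+2(d+1)\bar\omega}{d+2}\\
&=\frac\delta{\kappa(d+2)}\left(1-\frac fz+\frac{2df}{d-1}\,\frac{(1-z)^2}z\right),\\
\beta-\bar\alpha&=t-\bar\omega=\frac{\delta^2(z-f)}{\kappa z}.
\end{align*}
The corresponding denominators are $qdf/\kappa$, $q\delta/\kappa$ and $q\delta/\kappa$. Dividing gives $u$, $\mu_+$ and $\mu_-$ as in Formula~(\ref{For:Eigenvalues}).

\end{document}
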